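\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tri}{|\kern-.9pt|\kern-.9pt|}
\newcommand{\tn}[1]{\tri #1\tri}
\newcommand{\M}{\mathrm{M}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Strictly convex norms and large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lindenstrauss asked for a characterisation of the Banach spaces that
admit equivalent strictly convex norms. We determine exactly when a
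characterisation by a set of forbidden subspaces exists. Given an
uncountable cardinal $\kappa$, we prove that strictly convex
renormability is decided by the subspaces of density less than
$\kappa$ if and only if a certain measure extension principle holds at
$\kappa$. Under the continuum hypothesis, this happens precisely when
$\kappa$ is $\omega_1$-strongly compact. The same is true for locally
uniformly rotund norms, and within the class of $C(K)$-spaces. In ZFC,
for every $\lambda$ below the first weakly inaccessible cardinal, we
obtain a space $C(K)$ with no equivalent strictly convex or
Kadec--Klee norm, all of whose subspaces of density at most $\lambda$
admit equivalent locally uniformly rotund norms.
\end{abstract}

\maketitle

\section{Introduction}

We work in ZFC, with real Banach spaces and Hausdorff topologies.
Subspaces of Banach spaces are closed. To say that a space {\em admits}
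a norm of some kind means that it has an equivalent norm of that kind.

A norm is {\em strictly convex} if its unit sphere contains no
non-trivial segment. It is {\em midpoint locally uniformly rotund}
(MLUR) if $\norm{x\pm z_n}\to\norm{x}$ implies $z_n\to0$, and {\em
locally uniformly rotund} (LUR) if
$2\norm{x}^2+2\norm{x_n}^2-\norm{x+x_n}^2\to0$ implies $x_n\to x$.
These three properties are listed in increasing order of strength. A
norm is {\em Kadec--Klee} if $x_n\to x$ in norm whenever $x_n\to x$
weakly and $\norm{x_n}\to\norm{x}$.

Separable spaces admit strictly convex norms \cite{clarkson}, and so
does every $c_0(\Gamma)$ \cite{day}. The first obstruction was found
by Day: the space $\ell_\infty^c(\omega_1)$ of bounded, countably
supported functions on $\omega_1$ admits no such norm \cite{day}. As
strict convexity passes to subspaces, one may hope to describe the
spaces that admit it by listing the obstructions they must not
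contain. Dashiell and Lindenstrauss showed that Day's space alone is
not enough \cite{dl}, and Lindenstrauss then posed the general problem
of characterisation \cite{lind}. Obstructions found since include
$\ell_\infty/c_0$ \cite{bourgain}, and the spaces of continuous
functions on certain trees \cite{haydon} and totally ordered compacta
\cite{hjnr}. The question of how small an obstruction can be is
studied in \cite{msz}.

The characterisations known at present are linear-topological. One is
due to Molt\'o, Orihuela, Troyanski and Zizler \cite{motz}. Another is
that of Orihuela, Smith and Troyanski \cite{ost}, who showed that $X$
admits a strictly convex norm if and only if its weak topology has a
separation property which they call {\em $(*)$ with slices}. For dual
norms, see also \cite{for,smith}. Conditions of this type require
countably many families of sets to be chosen for the whole space at
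once, and they do not say what must be present in a space for which
the choice is impossible. In the Introduction of \cite{ost}, the known
examples are taken as evidence against a simple characterisation by
linear structure. Our aim is to decide whether a characterisation by
forbidden subspaces exists at all, however large the set of forbidden
spaces may be. The answer is governed by the following principle, a
finitely additive weakening of the measure extension axioms discussed
in \cite[Section 8]{fremlin}.

\begin{defn}\label{Mdef}
Let $\kappa$ be an uncountable cardinal. We write $\M(\kappa)$ for the
following statement. Whenever $\mathscr{F}$ is a family of subsets of
a non-empty set $I$, and any fewer than $\kappa$ members of
$\mathscr{F}$ have a common point, there is a finitely additive
probability $\nu$, defined on all subsets of $I$, such that
\begin{enumerate}
\item $\nu(A)=1$ for every $A\in\mathscr{F}$, and
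\item $I$ is not a union of countably many $\nu$-null sets.
\end{enumerate}
\end{defn}

Let $[S]^{<\kappa}$ be the set of subsets of $S$ of cardinality less
than $\kappa$. The cardinal $\kappa$ is {\em $\omega_1$-strongly
compact} if, for every set $S$, there is a countably complete
ultrafilter on $[S]^{<\kappa}$ which contains $\{a:s\in a\}$ for each
$s\in S$. These cardinals were introduced by Bagaria and Magidor
\cite{bm1,bm2}. Strongly compact cardinals have this property, and a
cardinal having it is at least as large as the first measurable
cardinal. Here is our main result.

\begin{thm}\label{main}
For an uncountable cardinal $\kappa$, the following are equivalent.
\begin{enumerate}
\item $\M(\kappa)$ holds;
\item a Banach space admits a strictly convex norm whenever all its
subspaces of density less than $\kappa$ do;
\item the same statement holds for MLUR norms;
\item the same statement holds for LUR norms;
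\item if $K$ is compact and all subspaces of $C(K)$ of density less
than $\kappa$ admit LUR norms, then $C(K)$ admits a norm that is
strictly convex or Kadec--Klee.
\end{enumerate}
If there is no weakly inaccessible cardinal $\leq\cont$, and in
particular under the continuum hypothesis CH, then they are also
equivalent to
\begin{enumerate}
\item[(6)] $\kappa$ is $\omega_1$-strongly compact.
\end{enumerate}
\end{thm}

It follows that, under CH, Lindenstrauss's problem can be solved by a
set of forbidden subspaces if and only if there is an
$\omega_1$-strongly compact cardinal. The same applies to solutions by
an infinitary sentence that quantifies only over vectors (Corollary
\ref{forbidden}). On the other hand, it is consistent relative to a
supercompact cardinal that the obstructions of density less than
$\cont$ account for every failure of strictly convex renormability
(Corollary \ref{nma}). Without extra axioms, we see that obstructions
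of density at most $\aleph_1$, or $\aleph_\omega$, or any other bound
below the first weakly inaccessible cardinal, never suffice (Corollary
\ref{zfc}).

The closest earlier work known to us is that of Magidor and Plebanek
\cite{mp}. From a non-reflecting stationary set, they obtain a Banach
space which is not weakly compactly generated, although its subspaces
of density $\aleph_1$ are. For strict convexity, the results of
\cite{haydon} suggest using a Baire tree whose small subtrees are
special. This approach cannot work in ZFC if large cardinals are
consistent, because Rado's conjecture excludes non-special trees of
that kind \cite{tod}.

The implications from (1) in Theorem \ref{main} come from an averaging
argument of a familiar type. The substance lies in (5) $\Rightarrow$
(1), where a measure has to be extracted from an arbitrary strictly
convex norm. In Section \ref{sections}, we associate a Banach space
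$X$ with any family of contractions on a Banach space $E$. Section
\ref{necessity} shows that a strictly convex or Kadec--Klee norm on
$X$ induces a norm on $E$ which is strictly decreased by certain
averages of these operators. Section \ref{lur} goes in the opposite
direction and constructs LUR norms on subspaces of $X$. The operators
are chosen, and the equivalence of (1)--(5) is proved, in Section
\ref{measures}. Section \ref{settheory} deals with (6) and the
corollaries, and Section \ref{problems} lists some questions.

\section{A Banach space associated with a family of operators}\label{sections}

Fix a non-zero Banach space $E$ and a non-empty family
$(R_h)_{h\in\Gamma}$ of linear operators on $E$ of norm at most $1$.

\begin{defn}
A set $\Delta\subseteq\Gamma$ is {\em contracting} if $E$ admits a
norm $|\cdot|$ such that $|R_hv|<|v|$ for all $h\in\Delta$ and all
non-zero $v\in E$.
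\end{defn}

No uniformity in $h$ or $v$ is required. The next theorem is our main
tool, and its proof occupies this section and the following two.

\begin{thm}\label{transfer}
There is a Banach space $X$ with the following properties.
\begin{enumerate}
\item If $X$ admits a strictly convex norm or a Kadec--Klee norm, then
$E$ admits a norm $\rho$ such that
\[
\rho\bigl(\half(R_hv+R_h^2v)\bigr)<\rho(v)
\qquad\text{whenever }h\in\Gamma\text{ and }R_hv\neq v.
\]
\item Let $\kappa$ be uncountable. If $E$ admits an LUR norm and all
subsets of $\Gamma$ of cardinality less than $\kappa$ are contracting,
then all subspaces of $X$ of density less than $\kappa$ admit LUR
norms.
\item If $E$ is a closed subalgebra of $C(\Omega)$, where $\Omega$ is
compact, and every $R_h$ is multiplicative, then $X\oplus\real$ is
isomorphic to $C(K)$ for some compact space $K$.
\end{enumerate}
\end{thm}

The elements of $X$ will be $E$-valued functions on a locally compact
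space $L$. As in the constructions of \cite{jkr,ostaszewski}, each new
point of $L$ compactifies a discrete sequence of compact open sets
built earlier. Where those constructions use extra axioms, we use a
counting argument at a strong limit cardinal, in the spirit of
Shelah's black box (see \cite[Chapter XIII]{em}).

Take a strong limit cardinal $\mu$ of countable cofinality, larger
than $\card E$ and $\card\Gamma$, and set $\theta=2^\mu$. Then
$\cont<\mu$, $\theta=\mu^{\aleph_0}=\theta^\mu$, and the cofinality of
$\theta$ exceeds $\mu$ \cite[Chapter 5]{jech}. Let $T=\mu^{<\omega}$
be the tree of finite sequences in $\mu$.

\begin{lem}\label{box}
There are countable sets $V_t\subseteq[0,t]$ for $t<\theta$, a set
$L'\subseteq\theta$ and, for each $t\in L'$, an element
$h(t)\in\Gamma$ and ordinals $t[n]<t$, $n\geq0$, such that
\begin{enumerate}
\item $\theta\setminus L'$ has cardinality $\theta$, and $V_t=\{t\}$
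for $t\notin L'$;
\item if $t\in L'$ then the sets $V_{t[n]}$, $n\geq0$, are pairwise
disjoint and $V_t=\{t\}\cup\bigcup_nV_{t[n]}$;
\item if $t\in L'$ and $s<t$, then $V_s$ meets only finitely many of
the $V_{t[n]}$;
\item if $h\in\Gamma$, $\tau:T\to\theta$ and the sets
$V_{\tau(\sigma)}$, $\sigma\in T$, are pairwise disjoint, then there
are arbitrarily large $t\in L'$ such that $h(t)=h$ and, for some
$b\in\mu^\omega$, we have $t[n]=\tau(b\res n)$ for all $n$.
\end{enumerate}
\end{lem}

\begin{proof}
List all pairs $(h,\tau)\in\Gamma\times\theta^T$ as
$(h_t,\tau_t)_{t<\theta}$, with each pair occurring $\theta$ times.
Suppose that $V_s$ is defined for $s<t$. We put $t$ in $L'$ exactly
when all values of $\tau_t$ are below $t$ and the sets
$V_{\tau_t(\sigma)}$, $\sigma\in T$, are pairwise disjoint. Otherwise
we set $V_t=\{t\}$. The latter happens whenever $\tau_t$ is constant,
which gives (1).

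Let $t\in L'$. For $s<t$, the set
\[
T_s=\{\sigma\in T:V_s\cap V_{\tau_t(\sigma)}\neq\varnothing\}
\]
is countable. A sequence $b\in\mu^\omega$ is determined by any
infinite set of its initial segments, so at most $\cont$ sequences
have infinitely many initial segments in $T_s$. As
$\cont\cdot\card t<\theta=\mu^{\aleph_0}$, some $b$ has only finitely
many initial segments in each $T_s$, $s<t$. Set $h(t)=h_t$ and
$t[n]=\tau_t(b\res n)$, and define $V_t$ by (2). Then (3) holds.
Finally, (4) holds because the range of every $\tau:T\to\theta$ is
bounded in $\theta$.
\end{proof}

By induction on $t$, we have $V_s\subseteq V_t$ whenever $s\in V_t$.
Let $L$ be the set $\theta$, where $U\subseteq L$ is declared open if,
for each $t\in U\cap L'$, it contains all but finitely many of the
$V_{t[n]}$. Thus each $V_t$ is open, points outside $L'$ are isolated,
and the sets $\{t\}\cup\bigcup_{n\geq k}V_{t[n]}$ form a base of open
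neighbourhoods of $t\in L'$.

\begin{lem}
Each $V_r$ is clopen, compact and metrisable, and $L$ is Hausdorff.
\end{lem}

\begin{proof}
To see that $V_r$ is closed, we show by induction on $r$ that if
$t\in L'\setminus V_r$, then $V_r$ meets only finitely many
$V_{t[n]}$. This is Lemma \ref{box} (3) if $r<t$, and it is trivial if
$r\notin L'$. If $r\in L'$ and $r>t$, then $V_r\cap V_t$ is covered by
finitely many sets $V_{r[m]}$, by Lemma \ref{box} (3) again. None of
these contains $t$, so the inductive hypothesis applies to them.

If $s<t$ then the clopen set $V_s$ contains $s$ but not $t$, so $L$ is
Hausdorff. Compactness of $V_r$ follows by induction from the
description of the neighbourhoods of $r$, and countable compact spaces
are metrisable.
\end{proof}

For $s\in V_t$, define operators $R_{t,s}$ on $E$ recursively by
\[
R_{t,t}=\mathrm{Id},\qquad
R_{t,s}=R_{t[n],s}R_{h(t)}\quad\text{if }t\in L'\text{ and }s\in V_{t[n]}.
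\]
They have norm at most $1$, and induction on $t$ gives
\begin{equation}\label{cocycle}
R_{t,s}=R_{r,s}R_{t,r}\qquad\text{whenever }r\in V_t\text{ and }s\in V_r.
\end{equation}

\begin{defn}\label{Xdef}
Let $X$ consist of the bounded functions $x:L\to E$ such that
\begin{enumerate}
\item[(a)] for each $\varepsilon>0$, the set
$\{t:\norm{x(t)}\geq\varepsilon\}$ is covered by finitely many of the
$V_r$, and
\item[(b)] for each $t\in L'$, we have
$\norm{x(s)-R_{t,s}x(t)}\to0$ as $s\to t$ in $V_t$.
\end{enumerate}
\end{defn}

This is a closed subspace of $\ell_\infty(L;E)$, and we give it the
supremum norm. By (a), the set $\supp x=\{t:x(t)\neq0\}$ is countable
for every $x\in X$. Multiplication by the indicator function of a
clopen set maps $X$ into itself. For $t\in L$ and $v\in E$, put
\[
(J_tv)(s)=\begin{cases}R_{t,s}v&\text{if }s\in V_t,\\
0&\text{otherwise.}\end{cases}
\]
By (\ref{cocycle}) and the fact that $V_t$ is clopen, $J_t$ is a
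linear isometric embedding of $E$ into $X$. Moreover, for $t\in L'$
and $n\geq0$,
\begin{equation}\label{agree}
J_tv\ \text{ and }\ J_{t[n]}R_{h(t)}v\ \text{ agree on }V_{t[n]}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{transfer} (3)]
The operators $R_{t,s}$ are multiplicative, so (a) and (b) are
preserved by pointwise products. Thus $X$ is a closed subalgebra of
$\ell_\infty(L\times\Omega)$, and it does not contain the constant
function $1$. The closed unital subalgebra $X+\real1$ is isometric to
some $C(K)$.
\end{proof}

\section{Strictly convex and Kadec--Klee norms on $X$}\label{necessity}

Let $\tn{\cdot}$ be any equivalent norm on $X$. As in the arguments of
Day and Haydon \cite{day,haydon}, we begin by stabilising an extremal
value of the norm. For $v\in E$ and $Z\subseteq L$ with
$\card Z\leq\mu$, let
\[
\rho_Z(v)=\sup\{\tn{J_tv}:V_t\cap Z=\varnothing\}.
\]
The set on the right is non-empty by Lemma \ref{box} (1), so $\rho_Z$
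is an equivalent norm on $E$. It decreases as $Z$ increases. For fixed
$v$, the infimum of $\rho_Z(v)$ over all $Z$ is attained, at the union
of a minimising sequence. Since $\card E\leq\mu$, a further union
gives a set $Z_0$ which attains the infimum for all $v$ at once.
Writing $\rho=\rho_{Z_0}$, we have
\begin{equation}\label{stable}
\rho_Z=\rho\qquad\text{whenever }Z\supseteq Z_0\text{ and }\card Z\leq\mu.
\end{equation}

\begin{lem}\label{carrier}
For each $\xi\in X^*$ there is a countable set $C(\xi)\subseteq L$
such that $\xi(x)=0$ whenever $\supp x\cap C(\xi)=\varnothing$.
\end{lem}

\begin{proof}
Take a maximal family $(x_j)$ of disjointly supported vectors of
supremum norm $1$, with $\xi(x_j)\neq0$. Every non-empty finite sum
$\sum\pm x_j$ has norm $1$, so $\sum_j|\xi(x_j)|\leq\norm{\xi}$ and
the family is countable. Let $C(\xi)=\bigcup_j\supp x_j$.
\end{proof}

The point of the next lemma is that its inequality has no error term.

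\begin{lem}\label{attain}
Given $v\in E$ and $h\in\Gamma$, there is $t\in L$ such that
$V_t\cap Z_0=\varnothing$ and $\tn{J_tv}\geq\rho(R_hv)$. In
particular, $\rho(R_hv)\leq\rho(v)$.
\end{lem}

\begin{proof}
Using (\ref{stable}), choose recursively points $s(\alpha,n)$, for
$\alpha<\mu^+$ and $n\geq0$, such that the sets $V_{s(\alpha,n)}$ are
disjoint from each other and from $Z_0$, and the vectors
$x_{\alpha,n}=J_{s(\alpha,n)}R_hv$ satisfy
\[
\tn{x_{\alpha,n}}>\rho(R_hv)-2^{-n}.
\]
Take $\xi_{\alpha,n}\in X^*$ with $\xi_{\alpha,n}\leq\tn{\cdot}$ and
$\xi_{\alpha,n}(x_{\alpha,n})=\tn{x_{\alpha,n}}$. Put
\[
C_\alpha=\bigcup_nC(\xi_{\alpha,n}),\qquad
G(\alpha)=\Bigl\{\beta<\mu^+:C_\alpha\cap\bigcup_nV_{s(\beta,n)}
\neq\varnothing\Bigr\}.
\]
Each $G(\alpha)$ is countable. Hajnal's free set theorem \cite{hajnal}
states that if $\lambda\geq\aleph_2$ and $G$ assigns a countable
subset of $\lambda$ to each element of $\lambda$, then there is
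$F\subseteq\lambda$ of cardinality $\lambda$ such that
$\beta\notin G(\alpha)$ for all distinct $\alpha,\beta\in F$. Take
such a set $F\subseteq\mu^+$ and an injection
$\sigma\mapsto\alpha_\sigma$ of $T$ into $F$. Define
$\tau(\sigma)=s(\alpha_\sigma,n)$, where $n$ is the length of
$\sigma$.

The set $Z_0\cup\bigcup_{\sigma\in T}C_{\alpha_\sigma}$ has
cardinality at most $\mu$, so it is bounded in $\theta$. Lemma
\ref{box} (4) provides $t\in L'$ outside this set, and
$b\in\mu^\omega$, such that $h(t)=h$ and $t[n]=\tau(b\res n)$ for all
$n$. Then $V_t\cap Z_0=\varnothing$. Fix $n$ and let
$\alpha=\alpha_{b\res n}$. By (\ref{agree}), the vector
$J_tv-x_{\alpha,n}$ is supported on
$\{t\}\cup\bigcup_{m\neq n}V_{t[m]}$. This set misses $C_\alpha$, by
the choice of $t$ and $F$. Consequently
\[
\tn{J_tv}\geq\xi_{\alpha,n}(J_tv)=\xi_{\alpha,n}(x_{\alpha,n})
>\rho(R_hv)-2^{-n}.
\]
Now let $n\to\infty$. The last assertion follows from
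$\tn{J_tv}\leq\rho(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer} (1)]
Let $R_hv\neq v$. Suppose first that $\tn{\cdot}$ is strictly convex.
Apply Lemma \ref{attain} to $u=\half(v+R_hv)$ and $h$. For the
resulting $t$, the vectors $J_tv$ and $J_tR_hv$ are distinct, so
\begin{align*}
\rho(R_hu)\leq\tn{J_tu}&<\max\{\tn{J_tv},\tn{J_tR_hv}\}\\
&\leq\max\{\rho(v),\rho(R_hv)\}=\rho(v),
\end{align*}
as required.

Now let $\tn{\cdot}$ be Kadec--Klee. Since
$\rho(R_h^2v)\leq\rho(R_hv)\leq\rho(v)$, it is enough to rule out
$\rho(R_h^2v)=\rho(v)$. Assume that this equality holds. Lemma
\ref{attain}, applied to $R_hv$, gives $s$ such that
$V_s\cap Z_0=\varnothing$ and $x=J_sR_hv$ satisfies
$\tn{x}\geq\rho(v)$.

Choose recursively points $t_k\in L'$, with $h(t_k)=h$ and $t_k[0]=s$,
such that the sets $V_{t_k}\setminus V_s$ are disjoint from each other
and from $Z_0$. To obtain $t_k$, let
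$Z=Z_0\cup V_s\cup\bigcup_{j<k}V_{t_j}$, put $\tau(\varnothing)=s$,
let the other values of $\tau$ be distinct points outside $L'\cup Z$,
and use Lemma \ref{box} (4) to find $t_k$ above $Z$. By
(\ref{agree}), the vectors $J_{t_k}v-x$ are disjointly supported, and
they have supremum norm $\norm{v}>0$. So $J_{t_k}v\to x$ weakly, but
not in norm. As $\tn{J_{t_k}v}\leq\rho(v)\leq\tn{x}$, weak lower
semicontinuity gives $\tn{J_{t_k}v}\to\tn{x}$. This contradicts the
Kadec--Klee property.
\end{proof}

\section{LUR norms on subspaces of $X$}\label{lur}

In this section we assume the hypotheses of Theorem \ref{transfer}
(2). Let $Y$ be a subspace of $X$ with a dense subset of cardinality
less than $\kappa$. Since supports are countable, $Y$ is contained in
a subspace
\[
X_0=\{x\in X:\supp x\subseteq L_0\},
\]
where $L_0$ is infinite, $\card L_0<\kappa$, and $V_t\subseteq L_0$
for all $t\in L_0$. We shall construct an LUR norm on $X_0$.

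Let $|\cdot|$ be a norm on $E$ witnessing that
$\{h(t):t\in L_0\cap L'\}$ is contracting. For the rest of the
section, $X_0$ carries the equivalent norm $\norm{x}=\sup_t|x(t)|$.
If $t\in L_0$, $s\in V_t\setminus\{t\}$ and $v\neq0$, then
\begin{equation}\label{drop}
|R_{t,s}v|\leq|R_{h(t)}v|<|v|.
\end{equation}

\begin{lem}\label{peak}
Let $x\in X_0$.
\begin{enumerate}
\item If distinct points $s_k$ converge to $t$ and
$\limsup_k|x(s_k)|>0$, then $\limsup_k|x(s_k)|<|x(t)|$.
\item If $x\neq0$, then $H(x)=\{t:|x(t)|=\norm{x}\}$ is a finite,
non-empty subset of $L_0$, and
$\sup\{|x(t)|:t\notin H(x)\}<\norm{x}$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), we have $t\in L'$ and $x(s_k)-R_{t,s_k}x(t)\to0$. Hence
$x(t)\neq0$, so $t\in L_0$ and (\ref{drop}) applies. For (2), it is
enough to show that $\{t:|x(t)|>\norm{x}-\varepsilon\}$ is finite for
some $\varepsilon>0$. If not, there are distinct $s_k$ with
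$|x(s_k)|\to\norm{x}$. By Definition \ref{Xdef} (a), a subsequence
converges to some $t$, and (1) gives $|x(t)|>\norm{x}$, which is
absurd.
\end{proof}

Given a finite set $A\subseteq L_0$ and $s\in\bigcup_{a\in A}V_a$, let
$\pi_A(s)$ be the least ordinal $a\in A$ such that $s\in V_a$. Define
\[
(P_Ax)(s)=\begin{cases}R_{a,s}x(a)&\text{if }\pi_A(s)=a,\\
0&\text{if }\pi_A(s)\text{ is undefined.}\end{cases}
\]
The sets $\pi_A^{-1}(a)$ are clopen, and $P_Ax$ agrees with $J_ax(a)$
on $\pi_A^{-1}(a)$. So $P_A$ is a linear operator on $X_0$, with
$P_\varnothing=0$ and otherwise
\begin{equation}\label{PA}
\norm{P_Ax}\leq\max_{a\in A}|x(a)|.
\end{equation}
Set $Q_A=\mathrm{Id}-P_A$. Then $\norm{Q_A}\leq2$. Since $\pi_A(a)=a$
for $a\in A$, the function $Q_Ax$ vanishes on $A$.

We show next that $x$ can be recovered by repeatedly adding to $A$ the
points at which the error is largest. Put $H(0)=\varnothing$.

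\begin{prop}\label{greedy}
Let $x\in X_0$, $A_0=\varnothing$ and
$A_{k+1}=A_k\cup H(Q_{A_k}x)$. Then $\inf_k\norm{Q_{A_k}x}=0$.
\end{prop}

\begin{proof}
Write $y_k=Q_{A_k}x$ and $\pi_k=\pi_{A_k}$, and suppose that
$\norm{y_k}\geq\varepsilon>0$ for all $k$. Let $C$ be a finite union
of sets $V_r$ which contains $\{t:|x(t)|\geq\varepsilon/2\}$. If
$s\in H(y_k)$, then either $|x(s)|\geq\varepsilon/2$, or $a=\pi_k(s)$
is defined and $|x(a)|\geq\varepsilon/2$. In the second case
$s\in V_a\subseteq C$. So all the sets $A_k$ lie in the compact
metrisable set $C$.

Pick $s_k\in H(y_k)$. These points are distinct, because $y_j$
vanishes at $s_k\in A_j$ when $j>k$. Restricting $k$ to a suitable
infinite set, we may assume that $s_k\to t$, that $s_k\in V_t$, and
that one of the following holds:
\begin{enumerate}
\item[(i)] $\pi_k(s_k)$ is never defined;
\item[(ii)] $\pi_k(s_k)$ has a constant value $a$;
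\item[(iii)] the points $a_k=\pi_k(s_k)$ are distinct and converge to
some $r$.
\end{enumerate}

In case (iii), for large $k$ we have
$s_k\in V_{a_k}\subseteq V_{r[n_k]}$, where $n_k\to\infty$. Thus
$s_k\to r$ as well. By (\ref{cocycle}) and Definition \ref{Xdef} (b),
\[
y_k(s_k)=\bigl(x(s_k)-R_{r,s_k}x(r)\bigr)
-R_{a_k,s_k}\bigl(x(a_k)-R_{r,a_k}x(r)\bigr)\to0,
\]
which contradicts $|y_k(s_k)|\geq\varepsilon$.

In the other cases, observe that $t\in V_b$ implies
$s_k\in V_t\subseteq V_b$. In case (i), it follows that $\pi_k(t)$ is
undefined, and we put $z=x$. In case (ii), the closed set $V_a$
contains $t$, so the observation gives $\pi_k(t)=a$, and we put
$z=x-J_ax(a)$. Either way, $z\in X_0$ is independent of $k$ and agrees
with $y_k$ at both $s_k$ and $t$. Therefore
\[
|z(s_k)|=\norm{y_k}\geq\max\{\varepsilon,|z(t)|\},
\]
contrary to Lemma \ref{peak} (1).
\end{proof}

For a convex function $f$, we write
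\[
Df(x,y)=\half f(x)+\half f(y)-f\bigl(\half(x+y)\bigr)\geq0.
\]
This expression is additive in $f$. If $p$ is a seminorm, then
\begin{equation}\label{defect}
D(p^2)(x,y)\geq\tfrac14(p(x)-p(y))^2.
\end{equation}
To turn Proposition \ref{greedy} into a norm, we use a recursive
definition of the kind found in \cite{hr,haydon}. The treatment of the
suprema is that of Deville's lemma \cite[Lemma VII.1.1]{dgz}.

\begin{proof}[Proof of Theorem \ref{transfer} (2)]
Let $N\leq|\cdot|$ be an equivalent LUR norm on $E$. We want functions
$\varphi_A$ on $X_0$, indexed by the finite sets $A\subseteq L_0$,
which satisfy
\begin{align*}
\varphi_A(x)&=\norm{Q_Ax}^2+\frac{1}{1+\card A}\sum_{a\in A}N(x(a))^2
+\sum_{m,l\geq1}2^{-m-l}\Psi_{A,m,l}(x),\\
\Psi_{A,m,l}(x)&=\sup\{\psi_{A,H,l}(x):H\subseteq L_0,\ \card H=m\},\\
\psi_{A,H,l}(x)&=\frac{1}{\card H}\sum_{t\in H}|(Q_Ax)(t)|^2
+2^{-l}\varphi_{A\cup H}(x).
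\end{align*}
Start with all $\varphi_A$ equal to $0$ and iterate these formulae.
The iterates increase and are squares of seminorms. They are bounded
by $14\norm{x}^2$, because $4+1+4+\frac{14}{3}\leq14$. Increasing
limits commute with sums and suprema, so the limit functions satisfy
the formulae. As
$\norm{x}^2\leq\varphi_\varnothing(x)\leq14\norm{x}^2$, the function
$\varphi_\varnothing^{1/2}$ is an equivalent norm on $X_0$.

To prove that it is LUR, suppose that
$D\varphi_\varnothing(x,x_n)\to0$. Call $A$ {\em good} if
$D\varphi_A(x,x_n)\to0$. If $A$ is good, then $Df(x,x_n)\to0$ for each
summand $f$ of $\varphi_A$. Hence $\norm{Q_Ax_n}\to\norm{Q_Ax}$ by
(\ref{defect}), and $x_n(a)\to x(a)$ for $a\in A$ because $N$ is LUR.
By (\ref{PA}), $P_Ax_n\to P_Ax$, and so
\begin{equation}\label{good}
\limsup_n\norm{x_n-x}\leq2\norm{Q_Ax}.
\end{equation}

We claim that if $A$ is good and $y=Q_Ax\neq0$, then $A\cup H(y)$ is
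good. Let $m=\card H(y)$. By Lemma \ref{peak} (2), there is $\gamma>0$
such that
\[
\frac1m\sum_{t\in H}|y(t)|^2\leq\norm{y}^2-2\gamma
\]
for all sets $H\neq H(y)$ of cardinality $m$. Fix $l$ with
$14\cdot2^{-l}\norm{x}^2\leq\gamma$, and write $\Psi=\Psi_{A,m,l}$ and
$\psi_H=\psi_{A,H,l}$. For these sets $H$ we have
\begin{equation}\label{gap}
\psi_H(x)\leq\norm{y}^2-\gamma\leq\Psi(x)-\gamma.
\end{equation}
Choose $H_n$ of cardinality $m$ with
$\psi_{H_n}(\half(x+x_n))>\Psi(\half(x+x_n))-\frac1n$. Then
\[
D\Psi(x,x_n)+\tfrac1n\geq
D\psi_{H_n}(x,x_n)+\half\bigl(\Psi(x)-\psi_{H_n}(x)\bigr).
\]
The left side tends to $0$ and both terms on the right are
non-negative. By (\ref{gap}), $H_n=H(y)$ for large $n$. Hence
$D\psi_{H(y)}(x,x_n)\to0$, which proves the claim.

Since $\varnothing$ is good, so are all the sets $A_k$ of Proposition
\ref{greedy}. That proposition and (\ref{good}) give $x_n\to x$.
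\end{proof}

\section{Strictly convex norms and measures}\label{measures}

We now prove the equivalence of (1)--(5) in Theorem \ref{main}. Each
of (2), (3) and (4) obviously implies (5).

\begin{proof}[Proof that (1) implies (2), (3) and (4)]
In this proof, $X$ is an arbitrary Banach space. Each of the three
properties of a norm $N$ says that $D(N^2)$ is bounded away from zero
on certain subsets of $X^2$, which we call test sets. For strict
convexity, these are the singletons $\{(x,y)\}$ with $x\neq y$. For
the MLUR and LUR properties they are, respectively,
\[
\{(x+z,x-z):\norm{z}\geq\varepsilon\}\quad\text{and}\quad
\{(x,x+z):\norm{z}\geq\varepsilon\},
\]
where $x\in X$ and $\varepsilon>0$ are fixed. These reformulations
follow from (\ref{defect}).

Fix one of the properties, and suppose that every subspace of density
less than $\kappa$ admits a norm having it. Let $I=[X]^{<\kappa}$. For
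$a\in I$, choose such a norm $N_a$ on the closed linear span $Y_a$ of
$a$. By rescaling and adding $\norm{\cdot}^2$ to its square, we may
assume that $\norm{\cdot}\leq N_a\leq2\norm{\cdot}$. Apply
$\M(\kappa)$ to the sets $\{a\in I:x\in a\}$, $x\in X$, to get $\nu$.
Bounded functions defined on sets of measure $1$ can be integrated
with respect to $\nu$, and
\[
N(x)^2=\int N_a(x)^2\,d\nu(a)
\]
defines an equivalent norm on $X$, by Minkowski's inequality.

Let $B$ be a test set. If $a$ contains the one or two vectors used to
specify $B$, then there is $\delta(a)\in(0,1]$ such that
$D(N_a^2)\geq\delta(a)$ on $B\cap Y_a^2$. Any given pair in $B$ lies
in $Y_a^2$ for almost all $a$, so $D(N^2)\geq\int\delta\,d\nu$ on $B$.
By Definition \ref{Mdef} (2), one of the sets $\{\delta>1/n\}$ has
positive measure. So the integral is positive, and $N$ has the
required property.
\end{proof}

It remains to prove (5) $\Rightarrow$ (1). Let $I$ and $\mathscr{F}$
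be as in Definition \ref{Mdef}, and let $S\subseteq\beta I$ be the
compact set of ultrafilters containing $\mathscr{F}$. Let $\Gamma$ be
the set of all functions $h:I\to(0,1]$, and write
$\hat h(U)=\lim_Uh$ for $U\in S$. The set
\[
G=\{(p,U)\in[0,1]^\Gamma\times S:p(h)\leq\hat h(U)
\text{ for all }h\in\Gamma\}
\]
is compact. Let $P$ be its projection to $[0,1]^\Gamma$, and put
\[
\Omega=[0,1]\times P^{\nat},\qquad
E=\{f\in C(\Omega):f=0\text{ on }\{0\}\times P^{\nat}\}.
\]
For $h\in\Gamma$, define a continuous map $T_h:\Omega\to\Omega$ by
\[
T_h(a,p_1,p_2,\ldots)=\bigl((1-p_1(h))a,\,p_2,\,p_3,\ldots\bigr).
\]
Then $R_hf=f\circ T_h$ is a multiplicative operator of norm at most
$1$ on the closed subalgebra $E$.

By a theorem of Valdivia, $C(K)$ admits an LUR norm whenever $K$ is a
compact subset of a cube $[0,1]^J$ and the countably supported
elements of $K$ are dense in $K$ (\cite{valdivia}; see
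\cite[Corollary VII.1.10]{dgz}). The set $\Omega$ lies in a cube and
is stable under decreasing coordinates, so even its finitely supported
elements are dense. Thus $E$ admits an LUR norm.

\begin{lem}\label{positive}
If $\Delta\subseteq\Gamma$ and $\card\Delta<\kappa$, then there is
$p\in P$ such that $p(h)>0$ for all $h\in\Delta$.
\end{lem}

\begin{proof}
Let $\mathscr{B}$ consist of the finite intersections of the sets
$\{h>1/n\}$, where $h\in\Delta$ and $n\in\nat$. For each
$B\in\mathscr{B}$ which is disjoint from some finite intersection of
members of $\mathscr{F}$, select finitely many members witnessing
this. Fewer than $\kappa$ sets have been selected, so they have a
common point $i$. The members of $\mathscr{B}$ containing $i$ are
closed under finite intersections, and each of them meets every finite
intersection of members of $\mathscr{F}$. So they all belong to some
$U\in S$. Put $p(h)=\hat h(U)$ for $h\in\Gamma$. If $h\in\Delta$ and
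$h(i)>1/n$, then $p(h)\geq1/n$.
\end{proof}

\begin{lem}\label{contracting}
Every $\Delta\subseteq\Gamma$ with $\card\Delta<\kappa$ is
contracting.
\end{lem}

\begin{proof}
Take $p$ from Lemma \ref{positive}. For integers $k\geq0$ and
rationals $r,c\in(0,1]$, consider the closed sets
\begin{align*}
\Omega_k&=\{(a,p_1,p_2,\ldots)\in\Omega:p_j=0\text{ for all }j>k\},\\
\Sigma_{r,c}&=[0,r]\times\{(cp,cp,\ldots)\}.
\end{align*}
Each is mapped into itself by every $T_h$. List them all as
$(F_j)_{j\geq1}$, and define an equivalent norm on $E$ by
\[
|f|=\norm{f}_\infty+\sum_j2^{-j}\norm{f\res F_j}_\infty.
\]
No term increases when $f$ is replaced by $R_hf$. Given $h\in\Delta$
and $f\neq0$, we must find a term that decreases strictly.

Suppose that $f$ vanishes on $\Omega_0$. As $\bigcup_k\Omega_k$ is
dense, there is a least $k\geq1$ such that $f$ is not identically zero
on $\Omega_k$. Since $T_h\Omega_k\subseteq\Omega_{k-1}$, the function
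$R_hf$ vanishes on $\Omega_k$, and we are done.

Otherwise, by continuity, there is a small rational $c>0$ such that
$f$ is not identically zero on $\Sigma_{1,c}$. The function
\[
g(r)=\max_{0\leq a\leq r}|f(a,cp,cp,\ldots)|,\qquad 0\leq r\leq1,
\]
is continuous and non-decreasing, with $g(0)=0<g(1)$. Set
$q=1-cp(h)<1$. The supremum norms of $f$ and $R_hf$ on $\Sigma_{r,c}$
are $g(r)$ and $g(qr)$, respectively. If they were equal for all
rational $r$, then they would be equal for all $r$, and
$g(1)=g(q^n)\to0$. So $g(qr)<g(r)$ for some rational $r\in(0,1]$.
\end{proof}

\begin{proof}[Proof that (5) implies (1)]
Apply Theorem \ref{transfer} to $E$ and $(R_h)_{h\in\Gamma}$, obtaining
$X$ and a compact space $K$ with $C(K)$ isomorphic to $X\oplus\real$.
A subspace of $X\oplus\real$ of density less than $\kappa$ lies in
$Y\oplus\real$, for some subspace $Y$ of $X$ of density less than
$\kappa$. So it admits an LUR norm, by Lemma \ref{contracting} and
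Theorem \ref{transfer} (2). By (5), $C(K)$ admits a strictly convex or
Kadec--Klee norm, and therefore so does $X$. Let $\rho$ be the norm on
$E$ given by Theorem \ref{transfer} (1).

Define $e\in E$ by $e(a,p_1,p_2,\ldots)=a$. The values of $R_he$ and
$R_h^2e$ at the same point are
\[
(1-p_1(h))a\qquad\text{and}\qquad(1-p_1(h))(1-p_2(h))a.
\]
Thus $R_he\neq e$ by Lemma \ref{positive}, and the function
$g_h=e-\half(R_he+R_h^2e)$ vanishes wherever $p_1(h)=p_2(h)=0$. Choose
$\xi\in E^*$ with $\xi\leq\rho$ and $\xi(e)=\rho(e)$. Then
\[
\xi(g_h)\geq\rho(e)-\rho\bigl(\half(R_he+R_h^2e)\bigr)>0
\qquad\text{for every }h\in\Gamma.
\]
Represent $\xi$ by a signed Radon measure on $\Omega$, and let $m$ be
the sum of the images of its variation under the coordinate maps $p_1$
and $p_2$. Then $m$ is a positive Radon measure on $P$, and
$m\{p:p(h)>0\}>0$ for all $h\in\Gamma$. Since $G\to P$ is a continuous
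surjection of compact spaces, $m$ is the image of a positive Radon
measure on $G$. Projecting this measure to $S$ and normalising, we get
a Radon probability $m'$ on $S$ such that
\begin{equation}\label{charge}
m'\{U\in S:\hat h(U)>0\}>0\qquad\text{for every }h\in\Gamma.
\end{equation}

Set $\nu(A)=m'\{U\in S:A\in U\}$ for $A\subseteq I$. This is a
finitely additive probability which equals $1$ on $\mathscr{F}$.
Suppose that $I$ is the union of $\nu$-null sets $A_n$, $n\geq1$,
which we may take to be disjoint. Let $h=1/n$ on $A_n$. If
$\hat h(U)>0$, then $U$ contains a finite union of the $A_n$, and
hence one of them. So the set in (\ref{charge}) is $m'$-null. This
contradiction establishes $\M(\kappa)$.
\end{proof}

\section{The principle $\M(\kappa)$ and forbidden subspaces}\label{settheory}

To locate $\M(\kappa)$ among the usual axioms, we need only the
classical arguments of Ulam and Tarski on saturated ideals (see
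\cite[Chapter 10]{jech}).

\begin{lem}\label{ulam}
Let $\nu$ be a finitely additive probability on all subsets of $I$,
and suppose that $I$ does not belong to the $\sigma$-ideal
$\mathscr{J}$ generated by the $\nu$-null sets.
\begin{enumerate}
\item If $I$ is a union of $\lambda$ members of $\mathscr{J}$, then
there is a weakly inaccessible cardinal $\leq\lambda$.
\item If there is no weakly inaccessible cardinal $\leq\cont$, then
some countably complete ultrafilter on $I$ contains all sets of
measure $1$.
\end{enumerate}
\end{lem}

\begin{proof}
Sets outside $\mathscr{J}$ have positive measure, so any disjoint
family of them is countable; that is, $\mathscr{J}$ is
$\sigma$-saturated.

(1) Let $\delta\leq\lambda$ be the least cardinal for which there are
$B_\alpha\in\mathscr{J}$, $\alpha<\delta$, whose union is not in
$\mathscr{J}$. Then $\delta$ is regular and uncountable, and we may
take the $B_\alpha$ to be disjoint. The sets $Z\subseteq\delta$ with
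$\bigcup_{\alpha\in Z}B_\alpha\in\mathscr{J}$ form a proper,
$\delta$-complete, $\sigma$-saturated ideal containing all singletons.
By Ulam's theorem, no successor cardinal carries such an ideal. So
$\delta$ is weakly inaccessible.

(2) If some $A\notin\mathscr{J}$ cannot be split into two sets outside
$\mathscr{J}$, then $\{B\subseteq I:A\setminus B\in\mathscr{J}\}$ is
the required ultrafilter. Suppose that there is no such $A$. Define
sets $A_\sigma$, for $\sigma\in2^{<\omega_1}$, by starting with $I$,
partitioning each set into two at successor stages, and taking
intersections at limit stages. We arrange that both parts are outside
$\mathscr{J}$ whenever $A_\sigma\notin\mathscr{J}$. Each $i\in I$
determines a branch of length $\omega_1$. Some set on that branch is
in $\mathscr{J}$, as otherwise the parts split off along it would
contradict $\sigma$-saturation. Thus $I$ is a union of at most
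$\card2^{<\omega_1}=\cont$ members of $\mathscr{J}$, which is
impossible by (1).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
If there is no weakly inaccessible cardinal $\leq\cont$, then (1)
implies (6): apply $\M(\kappa)$ to the sets
$\{a\in[S]^{<\kappa}:s\in a\}$, $s\in S$, and use Lemma \ref{ulam}
(2). Conversely, assume (6) and let $I$ and $\mathscr{F}$ be as in
Definition \ref{Mdef}. For $a\in[\mathscr{F}]^{<\kappa}$, choose a
point $i(a)\in I$ common to all members of $a$. By (6), there is a
countably additive two-valued probability on
$[\mathscr{F}]^{<\kappa}$ giving measure $1$ to $\{a:A\in a\}$ for
each $A\in\mathscr{F}$. Its image under $a\mapsto i(a)$ satisfies
Definition \ref{Mdef}.
\end{proof}

Our first consequence needs no extra axioms.

\begin{cor}\label{zfc}
Let $\lambda$ be an infinite cardinal with no weakly inaccessible
cardinal $\leq\lambda$. Then there is a compact space $K$ such that
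$C(K)$ admits neither a strictly convex norm nor a Kadec--Klee norm,
while every subspace of $C(K)$ of density at most $\lambda$ admits an
LUR norm.
\end{cor}

\begin{proof}
If $\M(\lambda^+)$ held, we could apply it to the complements of the
singletons of $I=\lambda^+$. Lemma \ref{ulam} (1) would then give a
weakly inaccessible cardinal $\leq\lambda^+$, and hence
$\leq\lambda$. So Theorem \ref{main} (5) fails for $\kappa=\lambda^+$.
\end{proof}

If CH holds and there is no $\omega_1$-strongly compact cardinal, as
is the case in G\"odel's constructible universe, then Theorem
\ref{main} provides such a space for every $\lambda$. In the other
direction, the normal measure axiom NMA implies that, for every set
$S$, there is a countably additive probability on all subsets of
$[S]^{<\cont}$ which gives measure $1$ to each set $\{a:s\in a\}$.
This axiom is consistent relative to a supercompact cardinal
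\cite[Section 8]{fremlin}. The proof of (6) $\Rightarrow$ (1) above
shows that it implies $\M(\cont)$.

\begin{cor}[NMA]\label{nma}
A Banach space admits a strictly convex, MLUR or LUR norm if and only
if all its subspaces of density less than $\cont$ admit a norm of the
same kind.
\end{cor}

Finally, we return to Lindenstrauss's problem. We regard a Banach
space as a structure with addition, multiplication by each real
scalar, and a predicate for the unit ball. An {\em infinitary
sentence} is a sentence of $\mathcal{L}_{\lambda,\lambda}$, for some
cardinal $\lambda$, in this language \cite{dickmann}. So it may use
conjunctions of fewer than $\lambda$ formulae, and quantify over
families of fewer than $\lambda$ vectors. Conditions on the norms of
linear combinations of vectors, indexed by a fixed set, ordinal or
tree, are of this form.

\begin{cor}\label{forbidden}
The following are equivalent.
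\begin{enumerate}
\item There is a set $\mathscr{S}$ of Banach spaces such that a Banach
space admits a strictly convex norm if and only if it contains no
isomorphic copy of a member of $\mathscr{S}$;
\item there is a set $\mathscr{S}$ for which this criterion is valid
for all spaces $C(K)$;
\item the Banach spaces that admit strictly convex norms are exactly
those satisfying some fixed infinitary sentence;
\item $\M(\kappa)$ holds for some uncountable $\kappa$.
\end{enumerate}
Under CH, these statements hold if and only if there is an
$\omega_1$-strongly compact cardinal. All of this remains true with
MLUR or LUR in place of strictly convex.
\end{cor}

\begin{proof}
The same proof serves for the three kinds of norm. Given (4), take for
$\mathscr{S}$ a set of representatives of the isomorphism classes of
spaces of density less than $\kappa$ which admit no norm of the kind
in question. Theorem \ref{main} gives (1), and (1) implies (2).

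Assume (2), and let $\kappa$ be uncountable and greater than the
densities of all members of $\mathscr{S}$. Suppose that all subspaces
of $C(K)$ of density less than $\kappa$ admit LUR norms. A copy in
$C(K)$ of a member of $\mathscr{S}$ would generate a closed unital
subalgebra of density less than $\kappa$. This subalgebra would be a
space $C(K')$ which admits an LUR norm and contains a member of
$\mathscr{S}$, contrary to (2). So there is no such copy, and $C(K)$
admits a strictly convex norm by (2). Thus Theorem \ref{main} (5)
holds, and (4) follows.

For each $Y\in\mathscr{S}$ and $n\in\nat$, an existential sentence
with one variable $x_y$ for each $y\in Y$ expresses that
$y\mapsto x_y$ is linear and that
$\norm{y}/n<\norm{x_y}\leq\norm{y}$ for $y\neq0$. The conjunction of
the negations of these sentences shows that (1) implies (3).

Lastly, let $\phi\in\mathcal{L}_{\lambda,\lambda}$ be as in (3), where
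$\lambda>\cont$. By the downward L\"owenheim--Skolem theorem
\cite{dickmann}, any model of a sentence of
$\mathcal{L}_{\lambda,\lambda}$ in our language has a substructure of
cardinality at most $2^\lambda$ which is also a model. Completeness is
expressible by such a sentence. So every Banach space that fails
$\phi$ has a subspace of cardinality at most $2^\lambda$ that fails
$\phi$. By Theorem \ref{main}, $\M((2^\lambda)^+)$ holds.
\end{proof}

\section{Problems}\label{problems}

The spaces of Section \ref{measures} contain $C_0(0,1]$, so they are
not Asplund. Our method for extracting a measure uses the space $P$,
which is far from scattered.

\begin{prob}
Does Theorem \ref{main} remain true if $K$ is required to be scattered
in (5)?
\end{prob}

Our results also leave open the corresponding questions about
smoothness and dual norms.

\begin{prob}
Suppose that the existence of a G\^ateaux smooth norm, or of a norm
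with strictly convex dual norm, is decided by the subspaces of density
less than $\kappa$. Does $\M(\kappa)$ follow? What if property $(*)$
of \cite{ost} is decided, for compact spaces, by the continuous images
of weight less than $\kappa$?
\end{prob}

Because of the choice of $\theta$, the spaces in Corollary \ref{zfc}
have density much greater than $\lambda$.

\begin{prob}
Can one construct in ZFC a Banach space of density $\aleph_2$ which
admits no strictly convex norm, although all its subspaces of density
$\aleph_1$ do?
\end{prob}

\end{document}
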